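\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{cond}[1]{\par\medskip\noindent{\bf Condition (#1).}\it}{\par\medskip}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\I}{{\rm I}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hP}{{\hat P}}
\newcommand{\cP}{{\check P}}

\begin{document}

\begin{center}
{\Large\bf Optimal Rates for Additive Regression\\ with General Imperfect Variables}
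\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
\noindent{\it Abstract:}
We consider additive regression with a Hilbert-space-valued response and multivariate predictors when only proxies of the variables are available. The proxies lie within distances $a_j$ and $b$ of the true predictors and response, and are otherwise arbitrary. For component maps of H\"older smoothness $s_j$ and dimension $L_j$, we show that the minimax rate is $\sum_j(n^{-s_j/(2s_j+L_j)}+a_j^{s_j/(s_j+1)})+b$. The exponent of $a_j$ improves to $\min\{s_j,1\}$ when the predictor proxies are exogenous. Smooth backfitting attains both rates for all $s_j$ and $L_j$. For the estimator of Jeon and Van Bever (2022), we obtain sharper error rates and the asymptotic distribution, without their exogeneity condition and without their restriction on the dimensions. The results apply to principal and singular component scores, for which that exogeneity condition can fail.
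\end{quotation}

\section{Introduction}

Many regression problems involve variables that must themselves be estimated. Component scores of a functional predictor and densities reconstructed from samples are typical cases. The estimates are usually computed from the whole dataset, so their errors depend on one another and often on the responses. We ask how much accuracy this costs in an additive model.

Let $\mbH\neq\{0\}$ be a separable Hilbert space with norm $\|\cdot\|$, whose vector operations we write in the ordinary way. The model is
\begin{align}\label{model}
Y=f_0+\sum_{j=1}^df_j(\xi_j)+\epsilon,\qquad\E(\epsilon|\xi)=0,
\end{align}
where $Y\in\mbH$, $\xi=(\xi_1,\ldots,\xi_d)$ and $\xi_j\in\mbR^{L_j}$. In place of i.i.d.\ copies $(\xi^i,Y^i)$, $1\le i\le n$, we observe proxies $(\tilde\xi^i,\tilde Y^i)$ such that
\begin{align}\label{proxy}
\max_{i}|\tilde\xi^i_j-\xi^i_j|\le a_j,\quad1\le j\le d,\qquad\max_i\|\tilde Y^i-Y^i\|\le b.
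\end{align}
Here $a_j$ and $b$ depend on $n$ and tend to zero.

Smooth backfitting (SBF) is due to Mammen et al.\ (1999). It was developed for Hilbertian responses by Jeon and Park (2020) and Jeon et al.\ (2021), and in local polynomial form by Jeon et al.\ (2022). Han et al.\ (2018) and Park et al.\ (2018) used it with estimated scores when $L_j\equiv1$. The general problem (\ref{model})--(\ref{proxy}) was posed by Jeon and Van Bever (2022), hereafter JVB; see also Jeon and Van Bever (2025) for Riemannian functional responses. To describe their results, let $d\ge2$, let the $f_j$ be twice differentiable, and take a common dimension $L$, bandwidth $h$ and proxy error $a$. Theorem 3 of JVB gives the interior rate
\begin{align}\label{old}
h^2+(nh^L)^{-1/2}+h^{1-L}a+h^{-L-1}a^2+b.
\end{align}
It requires $nh^{2L}/\log n\to\infty$, $a=O(h^L/\log n)$ and $a^2=o(h^{L+2})$. It also requires exogeneity: given all true and observed predictors, the errors $\epsilon^i$ must be independent and centered. At the optimal bandwidth, the first requirement excludes $L\ge4$. When $a\asymp n^{-1/2}$, JVB obtain the error-free rate only for $L\le2$ and the asymptotic distribution only for $L=1$. Moreover, estimated component scores need not be exogenous (Example \ref{scores}).

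For the same estimator and every $L$, we replace the two terms of (\ref{old}) that contain $a$ by $a$ under exogeneity, and by $a/h$ without it. The only requirement on $a$ is that $a/h$ be below a small constant. We then determine the best accuracy that any estimator can have. For arbitrary H\"older exponents $s_j>0$, the minimax pointwise and $L^2$ rates are
\begin{align*}
&\sum_{j=1}^d\Big(n^{-s_j/(2s_j+L_j)}+a_j^{s_j/(s_j+1)}\Big)+b&&\text{for arbitrary proxies},\\
&\sum_{j=1}^d\Big(n^{-s_j/(2s_j+L_j)}+a_j^{s_j\wedge1}\Big)+b&&\text{for exogenous proxies}.
\end{align*}
Local polynomial SBF attains them with only two moments of $\epsilon$ and no smoothness of the design density. We also obtain the uniform rates and the asymptotic distribution.

Some ingredients have precedents. Chao and Dobriban (2023) found that Wasserstein-$r$ contamination of size $a$ adds $a^{s/(s+1+L/r)}$ to the minimax rate of pointwise density estimation. Our exponent $s/(s+1)$ is the limit of theirs as $r\to\infty$. Mammen et al.\ (2012) studied regression on generated predictors under complexity restrictions on the first-stage estimator, which (\ref{proxy}) does not impose. For exactly observed variables, Wahl (2014) used matrix concentration and undersmoothing to get $L^2$ bounds for a single component under least squares. We use both ideas, and a variance inequality of the kind in Stone (1985). The main additional steps are a supremum-norm bound on the inverse SBF operator that holds for all proxies at once, and a comparison with the observations that no proxy can move out of the estimation domain.

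Section \ref{method} defines the estimator and Section \ref{asymp} gives its asymptotic properties. Section \ref{minimax} establishes optimality and Section \ref{concl} concludes. The proofs are in the Supplementary Material that follows.

\section{Estimation method}\label{method}

We estimate $f_j$ on a compact convex set $D_j\subset\mbR^{L_j}$ with nonempty interior. Let $D_j^+$ be its closed $\varepsilon$-neighborhood for a fixed $\varepsilon>0$, and put $D=\prod_jD_j$ and $D^+=\prod_jD_j^+$. Let $\partial_j(t)$ be the set of points within distance $t$ of the boundary of $D_j$, and let $D_j^-(t)=D_j\setminus\partial_j(t)$. We write $p$ for the density of $\xi$, $p_0=\Prob(\xi\in D)$, and $P^D$ for the law of $\xi$ given $\xi\in D$. The marginal densities of $P^D$ are $p_j$ and $p_{jk}$. As in JVB, the components are identified by $\int_{D_j}f_jp_j=0$.

Let $K_j$ be a Lipschitz function that is positive on $[0,1)$ and zero on $[1,\infty)$, scaled so that $\int_{\mbR^{L_j}}K_j(|t|)dt=1$. Fix degrees $m_j\ge0$. Let $z_j(t)$ be the vector of monomials in $t\in\mbR^{L_j}$ of degree at most $m_j$, with first entry $1$. For $x,u\in D_j$, set
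\[
K_{h_j}(x,u)=\frac{K_j(|x-u|/h_j)}{\int_{D_j}K_j(|t-u|/h_j)dt},\qquad
\kappa_j(x,u)=K_{h_j}(x,u)\,z_j\Big(\frac{u-x}{h_j}\Big).
\]
For a map $\theta_j$ on $D_j$ with one $\mbH$-valued coordinate per monomial, put
\[
\theta_j(x;u)=z_j\Big(\frac{u-x}{h_j}\Big)^{\!\top}\theta_j(x),\qquad S_j\theta_j(u)=\int_{D_j}\kappa_j(x,u)^\top\theta_j(x)dx.
\]
We write $Q[\cdot]$ for the expectation under a probability measure $Q$ on $D$, and define the matrix $M_{Q,j}(x)=Q[\kappa_j(x,\xi_j)z_j((\xi_j-x)/h_j)^\top]$. Let $\hP$ denote the average over $\tilde N=\{i:\tilde\xi^i\in D\}$, in which $\xi$ stands for $\tilde\xi^i$. With $\hat f_0=\hP[\tilde Y]$, the SBF equations and constraints are
\begin{align}\label{sbf}
\begin{split}
&M_{\hP,j}(x)\hat\theta_j(x)+\sum_{k\ne j}\hP[\kappa_j(x,\xi_j)S_k\hat\theta_k(\xi_k)]=\hP[\kappa_j(x,\xi_j)(\tilde Y-\hat f_0)],\\
&\hP[S_j\hat\theta_j(\xi_j)]=0,\qquad x\in D_j,\quad1\le j\le d.
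\end{split}
\end{align}
The estimator $\hat f_j=e_1^\top\hat\theta_j$ is the first coordinate of $\hat\theta_j$. We set it to zero unless (\ref{sbf}) has exactly one square integrable solution. For $m_j\equiv0$ this is the estimator of JVB. For general degrees it is local polynomial SBF, as in Jeon et al.\ (2022), applied to the proxies.

\section{Asymptotic properties of SBF estimator}\label{asymp}

From now on we write
\[
h=\max_kh_k,\quad a=\sum_ka_k,\quad\rho=\sum_k\frac{a_k}{h_k},\quad v_j=(nh_j^{L_j})^{-1/2},\quad\tau_j=v_j^2\log n,\quad\tau=\sum_k\tau_k.
\]
Each condition below is imposed for all $1\le j\le d$.

\subsection{Existence, uniqueness and weights}

\begin{cond}{A}
\begin{itemize}
\item[{\rm(A1)}] $p$ is bounded on $D^+$ and bounded away from zero on $D$.
\item[{\rm(A2)}] $\E(\|\epsilon\|^2|\xi=\cdot)$ is bounded on $D^+$.
\item[{\rm(A3)}] $h_j\to0$ and $nh_j^{L_j}\ge n^\gamma$ for some $\gamma>0$.
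\item[{\rm(A4)}] $\rho\le c_*$, where $c_*>0$ is a small constant that depends only on the domains, kernels, degrees and the constants in {\rm(A1)--(A3)}.
\end{itemize}
\end{cond}

No product $h_j^{L_j}h_k^{L_k}$ appears in (A3), so the estimators of the pairwise densities $p_{jk}$ may be inconsistent. Condition (A4) cannot be weakened beyond its constant. If $a_j\ge h_j$, the proxies can leave the window around a point $x$ empty, and then (\ref{sbf}) does not determine $\hat f_j(x)$.

\begin{theorem}\label{weights}
Assume that condition (A) holds. Then there is a constant $C$ such that, with probability tending to one, (\ref{sbf}) has a unique square integrable solution and $\hat f_j(x)=\sum_iw^i_j(x)\tilde Y^i$, where the real weights depend only on $\tilde\xi^1,\ldots,\tilde\xi^n$ and satisfy
\[
\sup_{x\in D_j}\sum_i|w_j^i(x)|\le C,\qquad\sup_{x\in D_j}\max_i|w^i_j(x)|\le C(nh_j^{L_j})^{-1}.
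\]
\end{theorem}

Thus the weights of $\hat f_j$ obey the usual bounds for an $L_j$-dimensional kernel smoother, whatever the other bandwidths are.

\subsection{Error rates}

The first condition below is (C2) of JVB. None of our theorems requires it, but it improves the rates.

\begin{cond}{X}
Given $\mathcal F=\sigma(\xi^i,\tilde\xi^i:1\le i\le n)$, the $\epsilon^i$ are independent and centered, and $\E(\|\epsilon^i\|^2|\mathcal F)$ is bounded by a constant.
\end{cond}

\begin{cond}{M}
For some $\alpha>2$ and $\gamma>0$, $\E(\|\epsilon\|^\alpha|\xi=\cdot)$ is bounded on $D^+$ and $nh_j^{L_j}\ge n^{2/\alpha+\gamma}$.
\end{cond}

\begin{cond}{H}
Let $s_j>0$ and $\ell_j=\lceil s_j\rceil-1$. On $D_j^+$, the derivatives of $f_j$ of orders $0,\ldots,\ell_j$ are bounded by $C_H$, and those of order $\ell_j$ are H\"older continuous with exponent $s_j-\ell_j$ and constant $C_H$.
\end{cond}

\begin{theorem}\label{holder}
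Assume that conditions (A) and (H) hold and that $m_j\ge\ell_j$ for all $j$. Let $A_n=\rho$ in general, and $A_n=\sum_ka_k^{s_k\wedge1}$ if (X) holds. Put
\[
\delta_{nj}=\sum_kh_k^{s_k}+(nh_j^{L_j})^{-1/2}+A_n+b.
\]
Then, for all $j$, (i) $(\int_{D_j}\|\hat f_j-f_j\|^2)^{1/2}=O_p(\delta_{nj})$; (ii) $\|\hat f_j(x)-f_j(x)\|=O_p(\delta_{nj})$ for every $x\in D_j$; (iii) if (M) also holds, $\sup_{D_j}\|\hat f_j-f_j\|=O_p(\delta_{nj}+\tau_j^{1/2})$.
\end{theorem}

The local constant estimator has second-order bias only when the design is smooth. For it we use the smoothness condition of JVB.

\begin{cond}{D}
$f_j$ is Lipschitz on $D_j^+$ and $C^2$ on $D_j$, and $p$ is $C^1$ on $D$.
\end{cond}

\begin{theorem}\label{diff}
Assume that conditions (A) and (D) hold and that $m_j\equiv0$. Let $A_n=\rho$ in general, and $A_n=a$ if (X) holds. Put
\[
\delta_{nj}=h^2+(nh_j^{L_j})^{-1/2}+\tau+A_n+b.
\]
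Then (i)--(iii) of Theorem \ref{holder} hold with $D_j^-(2h_j)$ in place of $D_j$. They hold on all of $D_j$ after adding $h_j^{3/2}$ to the rate in (i) and $h_j$ to the rates in (ii) and (iii).
\end{theorem}

\begin{remark}\label{Op}
JVB assume that the maxima in (\ref{proxy}) are $O_p(a_j)$ and $O_p(b)$. Our results cover this form when $\rho\to0$. Replace the predictor proxies by the true values whenever one of the bounds $Ta_j$ is violated, and treat the responses likewise with $Tb$. This preserves (X), and it changes the data with arbitrarily small probability when the constant $T$ is large. \qed
\end{remark}

The assumptions of Theorems 2 and 3 of JVB imply (A), (M), (X) and $\rho\to0$. Our bounds are never larger than theirs, and their conditions (B4), (B5)-(ii), (B6), (C3) and (C4) are not needed. Their Theorem 3 has the term $h\sum_k(h_k^{-L_k}a_k+h_k^{-L_k-2}a_k^2)$ where ours has $a$. Their bounds also contain $\sum_{k\ne j}v_k$. This sum is absent from Theorem \ref{holder}, and in Theorem \ref{diff} it is replaced by the smaller $\tau$.

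\subsection{Asymptotic distribution}

Estimated scores have a linear structure that can stand in for exogeneity.

\begin{cond}{S}
$\tilde\xi_j^i-\xi_j^i=\hat A_jZ^i$, where $(\xi^i,Y^i,Z^i)$ are i.i.d., $Z$ takes values in a separable Hilbert space, and $\hat A_j$ is a random linear map, which may depend on all the data, with $\|\hat A_j\|=O_p(a_j)$. On $D$, $\E(\|Z\|^\alpha\|\epsilon\|^\alpha|\xi=\cdot)$ is bounded for the $\alpha$ in (M), and $\E(Z\otimes\epsilon|\xi=\cdot)$ is Lipschitz in Hilbert--Schmidt norm. The gradient of $K_j(|\cdot|)$ exists and is Lipschitz.
\end{cond}

Let $\mu_j=\int t_1^2K_j(|t|)dt$, $\nu_j=\int K_j^2(|t|)dt$ and $\Sigma_j(x)=\E(\epsilon\otimes\epsilon|\xi_j=x,\xi\in D)$. Given constants $\lambda_k\ge0$, define
\[
\Gamma_j(x)=\sum_{k\ne j}\lambda_k\mu_k\int_{D_k}\nabla f_k(y)\cdot\nabla_y\Big(\frac{p_{jk}(x,y)}{p_k(y)}\Big)p_k(y)dy.
\]
The proof of Theorem \ref{clt} shows that the system
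\begin{align}\label{chi}
p_j(x)\chi_j(x)+\sum_{k\ne j}\int_{D_k}\{p_{jk}(x,y)-p_j(x)p_k(y)\}\chi_k(y)dy=\Gamma_j(x),\quad1\le j\le d,
\end{align}
has a unique continuous solution. Put $\Theta_j=\lambda_j\mu_j\{\frac12\sum_l\partial_l^2f_j+\nabla f_j\cdot\nabla p_j/p_j\}+\chi_j$.

\begin{theorem}\label{clt}
Assume that conditions (A), (M) and (D) hold, that $m_j\equiv0$ and that $\rho\to0$. Let $A_n=\rho$ in general, $A_n=a$ under (X), and $A_n=a+\rho^2$ under (S). Let $J\subset\{1,\ldots,d\}$ be nonempty, and let $t_n>0$ satisfy
\[
t_nh_k^2\to\lambda_k<\infty\ \ (1\le k\le d),\qquad t_nv_j\to\sigma_j<\infty\ \ (j\in J),\qquad t_n(\tau+A_n+b)\to0.
\]
For $j\in J$, let $x_j$ be an interior point of $D_j$ and a Lebesgue point of $\Sigma_j$ in trace norm. Then
\[
\big(t_n(\hat f_j(x_j)-f_j(x_j)):j\in J\big)\overset{d}{\to}\big(\Theta_j(x_j)+G_j:j\in J\big),
\]
where the $G_j$ are independent centered Gaussian elements with covariance operators $\sigma_j^2\nu_j\Sigma_j(x_j)/(p_0p_j(x_j))$.
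\end{theorem}

Almost every $x_j\in D_j$ qualifies. For $h_j\asymp n^{-1/(L_j+4)}$ and $t_n=n^{2/(L_{\max}+4)}$, where $L_{\max}=\max_jL_j$, this is the limit in Theorem 4 of JVB. To compare the ranges, let $L_j\equiv L$, $a_j\asymp n^{-r}$ and $t_nb\to0$. JVB need (X), $L\le3$ and $r>(L+1)/(L+4)$. Theorem \ref{clt} allows every $L$. It needs $r>2/(L+4)$ under (X) or (S), and $r>3/(L+4)$ for arbitrary proxies.

\begin{example}\label{scores}
(Component scores) Let $X=(\xi,\zeta)$ have independent centered normal coordinates with variances $2$ and $1$, and let $Y=\xi+\epsilon$ with $\epsilon=\zeta^2-1$. The first principal and the first singular component score of $X$ both equal $\xi$. Their estimates have the form $c_0+c_1\xi^i+c_2\zeta^i$ with random coefficients and $c_2\ne0$ almost surely. Hence $(\epsilon^1,\ldots,\epsilon^n)$ lies in an $\mathcal F$-measurable subspace of dimension at most six. Under (X), its conditional covariance matrix would be diagonal with positive entries. So (X) fails for every $n>6$.

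In general, suppose that each $\xi_{jl}=\langle X-\E X,\psi_{jl}\rangle$ is a principal or singular component score of a Hilbertian $X$, and that $b=0$. The error of the estimated score is
\[
\langle X^i-\E X,\hat\psi_{jl}-\psi_{jl}\rangle-\langle\bar X-\E X,\hat\psi_{jl}\rangle,
\]
which has the form in (S) with $Z=(X-\E X,1)$. Suppose that the relevant eigenvalues are simple, that $\E(\|X\|^2\|Y\|^2)<\infty$, and that $\E\|X\|^q<\infty$ for some $q>10$. With signs aligned, $\|\hat\psi_{jl}-\psi_{jl}\|=O_p(n^{-1/2})$; see Propositions 1 and 2 of JVB and their proofs. We may therefore take $a_j=n^{-1/2+1/q}=o(n^{-2/5})$. For $h_j\asymp n^{-1/(L_j+4)}$, this gives $a+\rho^2=o(n^{-2/5})$. Under the regularity conditions of Theorem \ref{clt} and (S), estimating the scores thus leaves the limit law unchanged for all $L_1,\ldots,L_d$. \qed
\end{example}

\section{Minimax optimality}\label{minimax}

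After a change of location and scale, let $D$ lie in the open unit cube. Fix $s_j$, $C_H>0$ and $\alpha\ge2$. Let $\mathcal P_n$ be the class of joint laws of the true and observed variables that satisfy (\ref{model}), (\ref{proxy}), (H), $\E(\|\epsilon\|^\alpha|\xi)\le1$, $p\le2$ on $D^+$, and $p\ge1/2$ on $D$. Let $\mathcal P_n^X$ be the subclass that satisfies (X) with constant $1$.

For a nonempty $J\subset\{1,\ldots,d\}$, let $\mathcal L_J$ be the largest error among the components $j\in J$. The error is measured at a fixed interior point $x_j$, in $L^2(D_j)$, or uniformly on $D_j$. Put $n'=n$ for the first two losses and $n'=n/\log n$ for the third. Define
\[
R_n=\sum_{j\in J}(n')^{-s_j/(2s_j+L_j)}+\sum_{k=1}^da_k^{q_k}+b,\qquad
q_k=\begin{cases}s_k/(s_k+1)&\text{for }\mathcal P_n,\\ s_k\wedge1&\text{for }\mathcal P^X_n.\end{cases}
\]

\begin{theorem}\label{opt}
Let $\mathcal Q_n$ be $\mathcal P_n$ or $\mathcal P_n^X$.

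(i) There is $c>0$ such that $\liminf_n\inf\sup_{\mathcal Q_n}\Prob(\mathcal L_J\ge cR_n)>0$, where the infimum is over all estimators based on the proxies.

(ii) Let $J=\{1,\ldots,d\}$. For the uniform loss, assume also that $\alpha>2+\max_kL_k/s_k$. The SBF estimator with $m_k\ge\ell_k$ and $h_k=C_0R_n^{1/s_k}$, where $C_0$ is a large constant, satisfies
\[
\lim_{T\to\infty}\limsup_n\sup_{\mathcal Q_n}\Prob(\mathcal L_J>TR_n)=0.
\]

(iii) Statement (ii) holds for any other $J$ if, for some $\gamma>0$ and all $k\notin J$, $nR_n^{L_k/s_k}\ge n^\gamma$. For the uniform loss, $n^\gamma$ is replaced by $n^{2/\alpha+\gamma}$.
\end{theorem}

Parts (i) and (ii) settle the rate for all $s_j$ and $L_j$ and all null sequences $a_j$ and $b$. For $s_j\equiv2$ and $L_j\equiv L$, the error-free rate $n^{-2/(L+4)}$ is attainable over $\mathcal P_n^X$ if and only if $a+b=O(n^{-2/(L+4)})$. Over $\mathcal P_n$, the condition on $a$ becomes $a=O(n^{-3/(L+4)})$. These are the two exponents found after Theorem \ref{clt}. For $J=\{1,\ldots,d\}$, the lower bounds need only i.i.d.\ proxies and uniformly smooth designs, so assuming these properties does not help.

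Part (iii) gives the pointwise and $L^2$ rates of a single $f_j$ whenever $s_k/L_k>s_j/(2s_j+L_j)$ for all $k\ne j$, and in particular when all $s_k\ge L_k/2$. For univariate, exactly observed predictors, this condition appears in Wahl (2014). In this range the other components leave the sampling error of $f_j$ unchanged, while their proxy errors pass to $f_j$ in full.

\section{Conclusion}\label{concl}

The cost of an imperfect predictor is $a^{s\wedge1}$ if its proxy is exogenous and $a^{s/(s+1)}$ if the proxy is arbitrary. Neither exponent depends on the dimension, and smooth backfitting attains both. Our optimal bandwidths use the smoothness and the sizes of the proxy errors, and $d$ is fixed throughout. We have not determined the rate of a single component when the other components are too rough for Theorem \ref{opt}(iii).

\bigskip
\begin{center}{\large\bf Supplementary Material}\end{center}
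\setcounter{equation}{0}\setcounter{subsection}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesubsection}{S.\arabic{subsection}}

Condition (A) is assumed in all upper bounds, $n$ is large, and $C$ and $c$ are generic positive constants. A map is \emph{polynomially Lipschitz} if its Lipschitz constant is at most $n^C$. We write $B(x,t)$ for a closed ball. For an array $(g_i)$, put $P_ng=n^{-1}\sum_ig_i\I(\xi^i\in D^+)$. Observations with $\xi^i\notin D^+$ play no role. For a tuple $\theta=(\theta_j)$, $\|\theta\|_q$ is the $L^q$ norm on the disjoint union of the $D_j$, and $\|\theta\|_\infty$ is the supremum. Finally, let
\[
H_j(x,u)=h_j^{-L_j}(3-|x-u|/h_j)_+.
\]
Its integral in either argument is at most $C$. Inside $P_n$, $H_j(x)$ means $H_j(x,\xi_j^i)$.

\subsection{Some general lemmas}

\begin{lemma}\label{conc}
(i) Let $g_1,\ldots,g_n$ be independent random maps from a fixed bounded Euclidean set to a separable Hilbert space. Suppose that $\|g_i(x)\|\le U$, that $n^{-1}\sum_i\E\|g_i(x)\|^2\le V$, and that the $g_i/U$ are polynomially Lipschitz. With probability at least $1-n^{-1}$,
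\[
\sup_x\Big\|n^{-1}\sum_i(g_i(x)-\E g_i(x))\Big\|\le C\big\{(V\log n/n)^{1/2}+U\log n/n\big\}.
\]
In particular, if $g_i\ge0$ and $n^{-1}\sum_i\E g_i(x)\le\mu$, then $\sup_xn^{-1}\sum_ig_i(x)\le C(\mu+U\log n/n)$.

(ii) Given a $\sigma$-field $\mathcal A$, let $\eta_i$ be independent centered Hilbertian variables with $\E(\|\eta_i\|^2|\mathcal A)\le C$. Let $\omega_i(x)$, $x\in D_j$, be $\mathcal A$-measurable and polynomially Lipschitz, with $\sum_i|\omega_i(x)|\le C$ and $|\omega_i(x)|\le Cv_j^2$. Then $\sum_i\omega_i(\cdot)\eta_i$ is $O_p(v_j)$ pointwise and in $L^2$. If $\E\|\eta_i\|^\alpha\le C$ and $nh_j^{L_j}\ge n^{2/\alpha+\gamma}$, it is $O_p(\tau_j^{1/2})$ uniformly.
\end{lemma}

\begin{proof}
We use Bernstein's inequality in Hilbert space (Pinelis, 1994). If $X_i$ are independent and centered, $\|X_i\|\le U'$ and $\sum_i\E\|X_i\|^2\le V'$, then $\Prob(\|\sum_iX_i\|\ge t)\le2\exp\{-t^2/(2V'+2U't/3)\}$. Part (i) follows by a union bound over a grid of mesh $n^{-C}$. For its last claim take $V=U\mu$.

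In (ii), the conditional second moment is at most $C\sum_i\omega_i(x)^2\le Cv_j^2$. For the uniform bound, truncate $\eta_i$ at norm $T=\tau_j^{-1/2}$. This changes some $\eta_i$ with probability at most $CnT^{-\alpha}\to0$. The truncated variables have conditional means of norm at most $C/T$. After centering, apply the inequality conditionally on a grid, with $U'=Cv_j/\sqrt{\log n}$ and $V'=Cv_j^2$.
\end{proof}

\begin{lemma}\label{geom}
Let $x\in D_j$.

(i) $\Leb(\partial_j(t))\le Ct$ for $t\le1$, and $\Leb(\partial_j(t)\cap B(x,3h_j))\le Cth_j^{L_j-1}$ for $t\le h_j$.

(ii) $D_j^-(a_j)\cap B(x,h_j/2)$ contains a ball of radius $ch_j$.

(iii) Let $g(x,u)$ be $\kappa_j(x,u)$ or $\kappa_j(x,u)z_j((u-x)/h_j)^\top$. It is polynomially Lipschitz in $x$. If $u'\in D_j$ and $|u-u'|\le h_j$, then $|g(x,u')|\le CH_j(x,u)$. If also $u\in D_j$, then $|g(x,u')-g(x,u)|\le Ch_j^{-1}|u-u'|H_j(x,u)$.
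\end{lemma}

\begin{proof}
Let $A$ be a convex body in a ball of radius $\varrho\ge t$. The level sets of the signed distance to $\partial A$, at levels in $[-t,t]$, bound convex subsets of a ball of radius $2\varrho$. Surface area is monotone on convex sets. By the coarea formula, the $t$-neighborhood of $\partial A$ therefore has volume at most $Ct\varrho^{L_j-1}$. Taking $A=D_j$ and $A=D_j\cap B(x,4h_j)$ gives (i).

Shrink a fixed ball in $D_j$ towards $x$ by the factor $h_j/(2\,{\rm diam}\,D_j)$. The image lies in $D_j\cap B(x,h_j/2)$. Halving its radius gives (ii) when $c_*$ is small. It follows that the denominator of $K_{h_j}(x,u)$ lies between $ch_j^{L_j}$ and $h_j^{L_j}$. This denominator is Lipschitz in $u$ with constant $Ch_j^{L_j-1}$, and (iii) follows.
\end{proof}

\subsection{Specific lemmas}

Define $\cM_Q=\cD_Q+\cC_Q$ and $r_Q[V]$ by
\begin{gather*}
(\cD_Q\theta)_j(x)=M_{Q,j}(x)\theta_j(x),\qquad(\cC_Q\theta)_j(x)=\sum_{k\ne j}\int_{D_k}C_{Q,jk}(x,y)\theta_k(y)dy,\\
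C_{Q,jk}(x,y)=\Cov_Q(\kappa_j(x,\xi_j),\kappa_k(y,\xi_k)),\qquad r_Q[V]_j(x)=\Cov_Q(\kappa_j(x,\xi_j),V).
\end{gather*}
The operator $\cM_Q$ is symmetric in $L^2$. Since $\int_{D_j}K_{h_j}(x,u)dx=1$, the first coordinate of $(\cM_Q\theta)_j$ integrates to $Q[S_j\theta_j]$, and that of $r_Q[V]_j$ integrates to zero. Hence (\ref{sbf}), including its constraints, is equivalent to
\begin{align}\label{normal}
\cM_\hP\hat\theta=r_\hP[\tilde Y].
\end{align}
Also, for constants $c_k\in\mbH$,
\begin{align}\label{const}
\cM_Q(e_1c_k)_{k}=(Q[\kappa_k(\cdot,\xi_k)]c_k)_k.
\end{align}

Let $D^\circ=\prod_jD_j^-(a_j)$ and $N^\circ=\{i:\xi^i\in D^\circ\}$. Let $P^\circ$ be the law of $\xi$ given $\xi\in D^\circ$. Let $\cP$ be the average over $N^\circ$, computed with the \emph{true} predictors. Put
\[
\Lambda=\{u\in D^+:u_k\in\partial_k(a_k)\text{ for some }k\},\qquad\iota_i=\I(\xi^i\in\Lambda),\qquad\pi_i=\rho+\iota_i+P_n\iota.
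\]
By (\ref{proxy}), $N^\circ\subset\tilde N$ and $\iota_i=1$ on $\tilde N\setminus N^\circ$. Lemma \ref{geom}(i) gives $\Leb(\Lambda)\le Ca$ and
\begin{align}\label{layer}
\int_\Lambda H_k(y,u_k)du\le C\big\{a+(a_k/h_k)\I(y\in\partial_k(4h_k))\big\}\le C\rho.
\end{align}
By Lemma \ref{conc}(i), with probability tending to one, $|N^\circ|\ge cn$ and, for all $x$, $y$ and $j\ne k$,
\begin{align}\label{count}
\begin{split}
&P_nH_j(x)\le C,\qquad P_n[H_j(x)H_k(y)]\le C(1+\tau h_j^{-L_j}),\\
&P_n[\pi(1+H_j(x))]\le C(\rho+\tau_j).
\end{split}
\end{align}
We work on this event, and later on the event of Lemma \ref{stable}. Both are determined by $\xi^1,\ldots,\xi^n$ alone.

\begin{lemma}\label{compare}
Put $|\theta|_i=\sum_l\int H_l(y,\xi^i_l)\|\theta_l(y)\|dy$. For all proxies satisfying (\ref{proxy}),
\begin{align*}
\|(r_\hP[\epsilon]-r_\cP[\epsilon])_k(y)\|&\le CP_n\big[\pi(1+H_k(y))(\|\epsilon\|+P_n\|\epsilon\|)\big],\\
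\|((\cM_\hP-\cM_\cP)\theta)_k(y)\|&\le CP_n\big[\pi(1+H_k(y))(\|\theta_k(y)\|+|\theta|+P_n|\theta|)\big].
\end{align*}
Moreover, $\cM_\hP-\cM_\cP$ and $\cD_\hP-\cD_\cP$ have $\infty\to\infty$ norm at most $C(\rho+\tau)$.
\end{lemma}

\begin{proof}
Let $\tilde g_i$ and $g_i$ be the values of a summand at $\tilde\xi^i$ and at $\xi^i$. Then
\begin{align}\label{ident}
\hP g-\cP g=|\tilde N|^{-1}\Big\{\sum_{i\in N^\circ}(\tilde g_i-g_i)+\sum_{i\in\tilde N\setminus N^\circ}(\tilde g_i-\cP g)\Big\}.
\end{align}
Suppose that $\|\tilde g_i\|\le F_i$ on $\tilde N$, and that $\|g_i\|\le F_i$ and $\|\tilde g_i-g_i\|\le\rho F_i$ on $N^\circ$. Then (\ref{ident}) has norm at most $CP_n[\pi F]$. By Lemma \ref{geom}(iii), we may take $F=CH_k(y)$ for $\kappa_k$ and $\kappa_kz_k^\top$, and $F=C|\theta|$ for $S_l\theta_l$. We may take $F=\|\epsilon\|$ for $\epsilon$, and twice the product of the envelopes for a product. The covariance of $\kappa_k$ and $V$ also contains a product of means, for which we write
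\[
\hP\kappa_k\,\hP V-\cP\kappa_k\,\cP V=(\hP\kappa_k-\cP\kappa_k)\hP V+\cP\kappa_k(\hP V-\cP V).
\]
This proves the two inequalities. The last claim follows from (\ref{count}).
\end{proof}

\begin{lemma}\label{stable}
On an event that is determined by $\xi^1,\ldots,\xi^n$ and has probability tending to one, the following holds for all proxies satisfying (\ref{proxy}) and for $Q\in\{\cP,\hP\}$. The matrices $M_{Q,j}(x)^{-1}$ are bounded by $C$, the operator $\cM_Q$ is invertible on bounded measurable real tuples, and $\|\cM_Q^{-1}r\|_q\le C\|r\|_q$ for $q=1,\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the population operator.} By Lemma \ref{geom}(ii) and the equivalence of norms on polynomials of fixed degree, the eigenvalues of $M_{P^\circ,j}(x)$ are at least $c$. Let $\xi\sim P^\circ$. Given $\xi$, let $X_j$ be independent with densities $K_{h_j}(\cdot,\xi_j)$, and put $V_j=\theta_j(X_j;\xi_j)$. Then
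\[
\langle\theta,\cM_{P^\circ}\theta\rangle=\sum_j\E V_j^2+\sum_{j\ne k}\Cov(V_j,V_k)=\Var\Big(\sum_jV_j\Big)+\sum_j(\E V_j)^2.
\]
By (A1), $P^\circ$ dominates $c$ times the product of its marginals. Since a variance is a minimal mean square, $\Var(\sum_jV_j)\ge c\sum_j\Var(V_j)$. Thus
\begin{align}\label{coerc}
\langle\theta,\cM_{P^\circ}\theta\rangle\ge c\sum_j\E V_j^2\ge c\|\theta\|_2^2.
\end{align}

\emph{Step 2: concentration in $L^2$.} Lemma \ref{conc}(i) gives $\sup_x|M_{\cP,j}(x)-M_{P^\circ,j}(x)|=O_p(\tau^{1/2})$. This includes the first column, which is the mean of $\kappa_j$. We claim that $\mathcal E=\cC_\cP-\cC_{P^\circ}$ satisfies $\|\mathcal E\|_{2\to2}=O_p(\tau^{1/2})$. The means of the $\kappa_j$ have just been handled, and $|N^\circ|/n-\Prob(\xi\in D^\circ)=O_p(n^{-1/2})$. So it suffices to treat $n^{-1}\sum_i(B_i-\E B_i)$, where
\[
B_i=g_{ij}\otimes g_{ik},\qquad g_{ij}=\I(\xi^i\in D^\circ)\kappa_j(\cdot,\xi_j^i)\in L^2(D_j).
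\]
By symmetrization, its expected norm is at most $2n^{-1}\E\|\sum_i\eta_iB_i\|$, with independent random signs $\eta_i$. Given the data, the $B_i$ act between two spaces of dimension at most $n$. Theorem 4.1.1 of Tropp (2015) then states that
\[
\E_\eta\Big\|\sum_i\eta_iB_i\Big\|\le\Big(2\log(2n)\max\Big\{\Big\|\sum_iB_iB_i^*\Big\|,\Big\|\sum_iB_i^*B_i\Big\|\Big\}\Big)^{1/2}.
\]
We have $\|g_{ik}\|_2^2\le Ch_k^{-L_k}$. By the Cauchy--Schwarz inequality,
\[
\sum_i\langle g_{ij},\theta_j\rangle^2\le Cn\|\theta_j\|_2^2\sup_xP_nH_j(x).
\]
The supremum is always at most $3n$, and it is at most $C$ with probability at least $1-n^{-1}$. So it has bounded mean. The same holds with $j$ and $k$ interchanged. The maximum above therefore has mean at most $Cn(h_j^{-L_j}+h_k^{-L_k})$, which proves the claim. With probability tending to one, it follows that $\|\mathcal E\|_{2\to2}\le n^{-\gamma/3}$ and, by (\ref{coerc}), that $\|\cM_\cP^{-1}\|_{2\to2}\le C$.

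\emph{Step 3: the supremum norm.} Let $r$ be bounded. The $L^2$ solution of $\cM_\cP\theta=r$ has a unique version that solves the equation everywhere, and this version is bounded. Write
\[
\theta=g+\mathcal B\theta,\qquad g=\cD_\cP^{-1}(r-\cC_{P^\circ}\theta),\qquad\mathcal B=-\cD_\cP^{-1}\mathcal E.
\]
The kernel of $\cC_{P^\circ}$ is bounded by $C$, so $\|g\|_\infty\le C(\|r\|_\infty+\|\theta\|_2)\le C\|r\|_\infty$. By (\ref{count}), $\|\mathcal B\|_{\infty\to\infty}\le C$. The kernel of $\mathcal E$ is bounded by $Cn^2$, so
\[
\|\mathcal B^m\|_{2\to\infty}\le Cn^2(Cn^{-\gamma/3})^{m-1}.
\]
This is bounded for the fixed integer $m=\lceil6/\gamma\rceil+1$. Hence $\theta=\sum_{l<m}\mathcal B^lg+\mathcal B^m\theta$ satisfies $\|\theta\|_\infty\le C\|r\|_\infty$.

When $c_*$ is small, Lemma \ref{compare} and a Neumann series transfer the bounds from $\cP$ to $\hP$. The case $q=1$ follows by duality, since $\cM_Q$ is symmetric.
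\end{proof}

\begin{lemma}\label{repr}
Let $Q\in\{\cP,\hP\}$, let $x\in D_j$, and let $e$ be a coordinate vector. There is a real tuple $\psi_x$, depending on the data only through the law of the predictors under $Q$, such that
\begin{align}\label{rep}
e^\top(\cM_Q^{-1}r)_j(x)=e^\top M_{Q,j}(x)^{-1}r_j(x)+\sum_k\int_{D_k}\psi_{x,k}(y)^\top r_k(y)dy
\end{align}
for all bounded real or $\mbH$-valued $r$. It satisfies $\|\psi_x\|_1\le C$ and $\|\psi_x\|_\infty\le C(1+\tau h_j^{-L_j})$, and $x\mapsto\psi_x$ is polynomially Lipschitz in supremum norm. For $Q=\cP$ and $e=e_1$, the function
\[
W(x,u)=1+H_j(x,u_j)+\sum_k\int_{D_k}|\psi_{x,k}(y)|H_k(y,u_k)dy
\]
satisfies $W\le Ch_j^{-L_j}$, $P_nW(x,\xi)\le C$ and $\sup_xP_n[\pi W(x,\xi)]=O_p(\rho+\tau_j)$.
\end{lemma}

\begin{proof}
Put $g_{x,k}(y)=C_{Q,jk}(x,y)^\top M_{Q,j}(x)^{-1}e$ for $k\ne j$, and $g_{x,j}=0$. Since $\cM_Q^{-1}=\cD_Q^{-1}-\cD_Q^{-1}\cC_Q\cM_Q^{-1}$, symmetry gives (\ref{rep}) for real $r$ with $\psi_x=-\cM_Q^{-1}g_x$. By (\ref{count}) and Lemma \ref{geom}(iii), $g_x$ has the three stated properties. By Lemma \ref{stable}, so does $\psi_x$. For $\mbH$-valued $r$, taking inner products with elements of $\mbH$ shows that (\ref{rep}) defines the unique bounded solution.

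The first two bounds on $W$ follow from those on $\psi_x$ and (\ref{count}). For the third, it remains to bound $P_n[\iota W]$. Condition on $\mathcal G=\sigma(N^\circ,(\xi^i)_{i\in N^\circ})$, which determines $W$. Only indices outside $N^\circ$ can have $\iota_i=1$. Their predictors are conditionally i.i.d.\ with the law of $\xi$ given $\xi\notin D^\circ$. By (\ref{layer}),
\begin{align}\label{zeta}
\E(P_n[\iota W(x,\xi)]|\mathcal G)=\zeta_n\int_\Lambda W(x,u)p(u)du\le C\zeta_n\rho,\qquad\zeta_n=\frac{n-|N^\circ|}{n\Prob(\xi\notin D^\circ)},
\end{align}
with $0/0=0$. Since $\E\zeta_n\le1$, a conditional application of Lemma \ref{conc}(i) finishes the proof.
\end{proof}

For fixed $j$, let $T_Qr(x)$ denote (\ref{rep}) with $e=e_1$. The definition of $W$ shows that, for $V_i\ge0$,
\begin{align}\label{dom}
\begin{split}
&\|r_k(y)\|\le P_n[(1+H_k(y))V]\ \text{ for all }k,y\\
&\qquad\Longrightarrow\qquad\|T_\cP r(x)\|\le CP_n[W(x,\xi)V].
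\end{split}
\end{align}
By Minkowski's inequality, (\ref{dom}) and the bound $\|\cM_\cP^{-1}r\|_\infty\le C\|r\|_\infty$ remain true when $\|\cdot\|$ is replaced by $\|\cdot\|_\xi=\{\E(\|\cdot\|^2|\xi^1,\ldots,\xi^n)\}^{1/2}$. The next lemma takes the place of exogeneity.

\begin{lemma}\label{noise}
The difference $T_\hP r_\hP[\epsilon]-T_\cP r_\cP[\epsilon]$ is $O_p(\rho+\tau_j)$ pointwise and in $L^2(D_j)$. Under (M), it is $O_p(\rho+\tau_j^{1/2})$ uniformly.
\end{lemma}

\begin{proof}
Let $\vartheta=\cM_\hP^{-1}r_\hP[\epsilon]$. Then
\begin{align}\label{Delta}
\cM_\cP\vartheta=r_\cP[\epsilon]+\Delta,\qquad\Delta=r_\hP[\epsilon]-r_\cP[\epsilon]-(\cM_\hP-\cM_\cP)\vartheta,
\end{align}
and the difference in question is $T_\cP\Delta$. Put $U=\sup_{k,y}\|\vartheta_k(y)\|_\xi$. It is finite because $\|\vartheta\|_\infty\le CnP_n\|\epsilon\|$. The coefficients in Lemma \ref{compare} are functions of the true predictors. Hence (A2) and Minkowski's inequality give
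\[
\|\Delta_k(y)\|_\xi\le C(1+U)P_n[\pi(1+H_k(y))].
\]
Also $\|r_\cP[\epsilon]_k(y)\|_\xi\le C$. By (\ref{Delta}) and (\ref{count}), $U\le C+C(1+U)(\rho+\tau)$, so $U\le C$ when $c_*$ is small. Now (\ref{dom}) and Lemma \ref{repr} give $\sup_x\|T_\cP\Delta(x)\|_\xi=O_p(\rho+\tau_j)$. This proves the first claim.

Under (M), apply Lemma \ref{conc}(ii) to $\|\epsilon^i\|-\E(\|\epsilon^i\|\,|\,\xi^i)$. With the weights $H_k(y,\xi_k^i)/n$, it gives $\sup_yP_n[H_k(y)\|\epsilon\|]=O_p(1)$, so $\|\vartheta\|_\infty=O_p(1)$. By Lemma \ref{compare} and (\ref{dom}),
\[
\|T_\cP\Delta(x)\|\le O_p(1)\,P_n[\pi W(x,\xi)(1+\|\epsilon\|)]
\]
uniformly in $x$. Lemma \ref{conc}(ii) with the weights $\pi_iW(x,\xi^i)/n$, together with Lemma \ref{repr}, gives the second claim.
\end{proof}

\begin{lemma}\label{linear}
Let $m_j\equiv0$ and assume (M), (D) and (S). At a fixed interior point $x$ of $D_j$, the difference in Lemma \ref{noise} is $O_p(a+\rho^2+\tau+n^{-1/2})$.
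\end{lemma}

\begin{proof}
We first show that, for $Q=\cP$,
\begin{align}\label{strip}
\int_{D_k\cap\partial_k(4h_k)}|\psi_{x,k}(y)|dy\le C(h_k+\tau).
\end{align}
Let $\|r\|_\infty\le1$, and suppose that only $r_k$ is nonzero and that it is supported in $\partial_k(4h_k)$. Then $S_k(\cD_\cP^{-1}r)_k$ is bounded and supported in $\partial_k(5h_k)$. With probability tending to one, Lemmas \ref{conc}(i) and \ref{geom}(i) give $P_n[(1+H_l(y))\I(\xi_k\in\partial_k(5h_k))]\le C(h_k+\tau)$ for all $l\ne k$ and $y$. Hence $\|\cC_\cP\cD_\cP^{-1}r\|_\infty\le C(h_k+\tau)$. Since $\cM_\cP^{-1}=\cD_\cP^{-1}-\cM_\cP^{-1}\cC_\cP\cD_\cP^{-1}$, the same bound holds for $\cC_\cP\cM_\cP^{-1}r$, and therefore for $\langle\psi_x,r\rangle$. This proves (\ref{strip}).

Lemmas \ref{compare} and \ref{conc}(ii) give $\|\vartheta\|_\infty=O_p(\rho+\tau^{1/2})$. So the last term of $\Delta$ in (\ref{Delta}) is uniformly $O_p(\rho^2+\tau)$. Also, $\hP\epsilon$ and $\cP\epsilon$ are $O_p(n^{-1/2}+a)$, and $P_n\iota=O_p(a)$. Under (S), $\nabla_uK_{h_k}(y,u)$ is Lipschitz with constant $Ch_k^{-L_k-2}$. By (\ref{ident}) and Taylor's formula, up to a uniform error of the order stated in the lemma,
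\[
\Delta_k(y)=\frac1{|\tilde N|}\sum_{i\in N^\circ}\big(\nabla_uK_{h_k}(y,\xi_k^i)^\top\hat A_kZ^i\big)\epsilon^i+\frac1{|\tilde N|}\sum_{i\in\tilde N\setminus N^\circ}K_{h_k}(y,\tilde\xi_k^i)\epsilon^i.
\]
The first term has norm at most
\[
C\|\hat A_k\|\sum_l\big\|P_n[\I(\xi\in D^\circ)\,\partial_{u_l}K_{h_k}(y,\xi_k)\,Z\otimes\epsilon]\big\|_{\rm HS}.
\]
Apply Lemma \ref{conc}(i) to $\E(Z\otimes\epsilon|\xi)$ and Lemma \ref{conc}(ii) to the remainder. Each average then differs from its mean by $O_p(\tau^{1/2}/h_k)$, uniformly in $y$. The mean is always $O(1/h_k)$. For $y\notin\partial_k(4h_k)$ it is $O(1)$, because $\partial_{u_l}K_{h_k}(y,\cdot)$ integrates to zero and $p(\cdot)\E(Z\otimes\epsilon|\xi=\cdot)$ is Lipschitz. By (\ref{rep}) and (\ref{strip}), the first terms contribute $O_p(a+\rho\tau^{1/2})$ to $T_\cP\Delta(x)$.

By (\ref{dom}), the second terms contribute at most $CP_n[\iota W(x,\xi)\|\epsilon\|]$. As in (\ref{zeta}), its mean given $\mathcal G$ is at most $C\zeta_n\int_\Lambda W(x,u)du$. This is $O_p(a+\tau)$ by (\ref{layer}) and (\ref{strip}).
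\end{proof}

\subsection{Proof of Theorem \ref{weights}}

On the event of Lemma \ref{stable}, every square integrable solution of (\ref{normal}) is bounded. So existence and uniqueness follow from Lemma \ref{repr}. By (\ref{rep}) and (\ref{const}),
\begin{align}\label{w}
\begin{split}
T_Qr_Q[V](x)&=Q[w_Q(x,\xi)V],\\
w_Q(x,u)&=e_1^\top M_{Q,j}(x)^{-1}\kappa_j(x,u_j)+\sum_kS_k\psi_{x,k}(u_k)-1.
\end{split}
\end{align}
Thus $w_j^i(x)=w_\hP(x,\tilde\xi^i)/|\tilde N|$ for $i\in\tilde N$, and $w^i_j=0$ otherwise. The bound on $\|\psi_x\|_1$ and (\ref{count}) control the sum of the absolute weights. The bound on $\|\psi_x\|_\infty$ controls their maximum. The weights are polynomially Lipschitz, and all of this also holds for $\cP$. \qed

\subsection{Proof of Theorem \ref{holder}}

For $i\in\tilde N$, write $\tilde Y^i=f_0+\sum_kf_k(\tilde\xi_k^i)+\epsilon^i+\delta^i$. Then $\|\delta^i\|\le b+C\sum_ka_k^{s_k\wedge1}$. For a bounded tuple $\theta^*$, put $\phi_k=f_k-S_k\theta_k^*$ and
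\[
\beta_{Q,j}(x)=Q\big[\kappa_j(x,\xi_j)\{f_j(\xi_j)-\theta^*_j(x;\xi_j)\}\big]+\sum_{k\ne j}\Cov_Q(\kappa_j(x,\xi_j),\phi_k(\xi_k)).
\]
Subtracting $\cM_\hP\theta^*$ from (\ref{normal}) and using (\ref{const}), we get
\[
\hat f_j-e_1^\top\theta_j^*=T_\hP(r_\hP[\epsilon]+r_\hP[\delta]+\beta_\hP)-\hP f_j.
\]
By (\ref{w}), $\|T_\hP r_\hP[\delta]\|\le C\max_i\|\delta^i\|$. The variables $\I(\xi^i\in D)f_j(\xi_j^i)$ are i.i.d., bounded and centered, and $\E P_n\iota\le Ca$. So $\hP f_j=O_p(n^{-1/2}+\sum_ka_k^{s_k\wedge1})$. Therefore, uniformly on $D_j$,
\begin{align}\label{decomp}
\hat f_j-e_1^\top\theta_j^*=T_\hP r_\hP[\epsilon]+T_\hP\beta_\hP+O_p\Big(n^{-1/2}+\sum_ka_k^{s_k\wedge1}+b\Big).
\end{align}
Under (X), apply Lemma \ref{conc}(ii) to (\ref{w}) with $\mathcal A=\mathcal F$. It shows that $T_\hP r_\hP[\epsilon]$ is $O_p(v_j)$ pointwise and in $L^2$, and $O_p(\tau_j^{1/2})$ uniformly under (M). Without (X), these bounds hold for $T_\cP r_\cP[\epsilon]$, with $\mathcal A=\sigma(\xi^1,\ldots,\xi^n)$. Since $\tau_j=o(v_j)$, Lemma \ref{noise} then gives the same bounds for $T_\hP r_\hP[\epsilon]$ with $\rho$ added.

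Choose $\theta^*_j(x)$ so that $\theta_j^*(x;\cdot)$ is the Taylor polynomial of $f_j$ of degree $\ell_j$ at $x$. Then $e_1^\top\theta_j^*=f_j$, and $\|f_j(u)-\theta_j^*(x;u)\|\le Ch_j^{s_j}$ for $|u-x|\le h_j$. Hence $\|\phi_k\|\le Ch_k^{s_k}$ and $\|T_\hP\beta_\hP\|\le C\|\beta_\hP\|_\infty\le C\sum_kh_k^{s_k}$. Finally, $a_k^{s_k\wedge1}\le h_k^{s_k}+\rho$, which absorbs the remainder of (\ref{decomp}) when $A_n=\rho$. \qed

\subsection{Proof of Theorem \ref{diff}}

We use (\ref{decomp}) with $s_k\wedge1=1$ and
\[
\theta_j^*(x)=P^D[K_{h_j}(x,\xi_j)f_j(\xi_j)]\big/P^D[K_{h_j}(x,\xi_j)].
\]
Then $\|f_j(u)-\theta_j^*(x)\|\le Ch_j$ for $|u-x|\le3h_j$. For $x\in D_j^-(2h_j)$, the kernel equals $h_j^{-L_j}K_j(|x-u|/h_j)$. Taylor's formula gives, uniformly on this set,
\begin{align}\label{nw}
\theta_j^*-f_j=h_j^2\mu_j\Big\{\frac12\sum_l\partial_l^2f_j+\nabla f_j\cdot\nabla p_j/p_j\Big\}+o(h_j^2).
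\end{align}
Now $\phi_k(u)=\int K_{h_k}(y,u)\{f_k(u)-\theta_k^*(y)\}dy$. It is $O(h_k)$ on $D_k$. By symmetry of the kernel and (\ref{nw}), it is $O(h_k^2)$ on $D_k^-(3h_k)$. So, for $u'\in D_k$ and $|u-u'|\le h_k$,
\[
\|\phi_k(u')\|\le C\Phi_k(u),\qquad\Phi_k(u)=h_k^2+h_k\I(u\in\partial_k(4h_k)).
\]
If also $u\in D_k$, Lemma \ref{geom}(iii) gives $\|\phi_k(u)-\phi_k(u')\|\le C|u-u'|$.

By the choice of $\theta^*$, the first term of $\beta_{P^D,j}$ vanishes and $P^D\phi_k=0$. Lemma \ref{geom}(i) then gives
\begin{align}\label{beta}
\beta_{P^D,j}(x)=\sum_{k\ne j}P^D[K_{h_j}(x,\xi_j)\phi_k(\xi_k)]=O(h^2)
\end{align}
uniformly. Next, (\ref{ident}) and the preceding bounds give
\begin{align*}
\|\beta_{\hP,j}(x)-\beta_{\cP,j}(x)\|\le{}&CP_n\big[H_j(x)\{a_j+h_j(\iota+P_n\iota)\}\big]\\
&+C\sum_{k\ne j}P_n\big[(1+H_j(x))\{a_k+\pi(\Phi_k+P_n\Phi_k)\}\big].
\end{align*}
By Lemmas \ref{conc}(i) and \ref{geom}(i), with probability tending to one and for all $x$ and $k\ne j$,
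\begin{gather*}
P_n[(1+H_j(x))\iota]\le C(a+a_j/h_j+\tau),\qquad P_n[(1+H_j(x))\Phi_k]\le C(h_k^2+h_k\tau),\\
P_n[(1+H_j(x))\iota\Phi_k]\le C(\rho h_k^2+h_ka_k+h_k\tau).
\end{gather*}
Hence $\|\beta_\hP-\beta_\cP\|_\infty\le C(a+\rho h^2+h\tau)$. The true predictors are themselves admissible proxies. So the same bound holds with $\hP$ replaced by $P_n^D$, the empirical law of the $\xi^i$ that lie in $D$. Lemma \ref{conc}(i) gives $\|\beta_{P_n^D}-\beta_{P^D}\|_\infty=O_p(h\tau^{1/2})$. Altogether,
\begin{align}\label{beta2}
\|\beta_\hP-\beta_{P^D}\|_\infty=O_p(a+\rho h^2+h\tau^{1/2}).
\end{align}
Thus $\|\beta_\hP\|_\infty=O_p(h^2+a+\tau)$. The noise term in (\ref{decomp}) was bounded in the proof of Theorem \ref{holder}. It remains to add $\theta_j^*-f_j$. This is $O(h_j^2)$ on $D_j^-(2h_j)$, and it is $O(h_j)$ on the rest of $D_j$, which has volume $O(h_j)$. \qed

\subsection{Proof of Theorem \ref{clt}}

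The assumptions imply that $t_n(n^{-1/2}+a+b+\rho h^2+h\tau^{1/2})\to0$. By (\ref{decomp}), (\ref{nw}) and (\ref{beta2}), it suffices to find the limits of $t_nT_\hP\beta_{P^D}$ and $t_nT_\hP r_\hP[\epsilon]$.

\emph{Bias.} The argument for (\ref{coerc}), with $V_j=\chi_j(\xi_j)$, shows that the operator in (\ref{chi}) is coercive on $L^2$. So (\ref{chi}) has a unique $L^2$ solution, and the equation itself provides a continuous version.

Put $g_u=p_{jk}(u,\cdot)/p_k$. By the definition of $\theta^*_k$,
\[
\int p_{jk}(u,w)\phi_k(w)dw=\iint\{g_u(w)-g_u(y)\}\{f_k(w)-\theta_k^*(y)\}K_{h_k}(y,w)p_k(w)\,dw\,dy.
\]
The inner integral is $O(h_k^2)$ for every $y$. For $y\in D_k^-(2h_k)$, it equals $h_k^2\mu_k\nabla f_k(y)\cdot\nabla g_u(y)p_k(y)+o(h_k^2)$, uniformly in $u$ and $y$. By (\ref{beta}),
\[
t_n\beta_{P^D,j}(x)=\int_{D_j}K_{h_j}(x,u)\Gamma_j(u)du+o(1)
\]
uniformly on $D_j$. By (\ref{chi}) and the uniform continuity of $\chi$, the map $(\cM_{P^D}\chi)_j$ has the same expansion. Lemma \ref{conc}(i) gives $\|(\cM_{P_n^D}-\cM_{P^D})\chi\|_\infty=o_p(1)$. Lemma \ref{compare}, used twice, gives $\|(\cM_\hP-\cM_{P_n^D})\chi\|_\infty=o_p(1)$. Since $\cM_\hP^{-1}$ is bounded in supremum norm, $t_nT_\hP\beta_{P^D}\to\chi_j$ uniformly in probability.

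\emph{Noise.} Under (X), put $Q=\hP$. In the other two cases put $Q=\cP$, which changes $t_nT_\hP r_\hP[\epsilon](x_j)$ by $o_p(1)$ according to Lemma \ref{noise} or \ref{linear}. We compare the weights in (\ref{w}) with
\[
\omega_{ij}=\I(\xi^i\in D)K_{h_j}(x_j,\xi_j^i)/(np_0p_j(x_j)).
\]
Both $|\tilde N|/n$ and $|N^\circ|/n$ tend to $p_0$ in probability, and $M_{Q,j}(x_j)$ tends to $p_j(x_j)$. By (\ref{count}) and Lemma \ref{geom}(iii), the weights coming from the first term of $w_Q$ differ from $(\omega_{ij})_i$ by a vector with $\ell^1$ norm $o_p(1)$ and $\ell^\infty$ norm $O_p(v_j^2)$. The other terms give a vector with $\ell^1$ norm $O_p(1)$ and $\ell^\infty$ norm $O_p(n^{-1}+\tau v_j^2)=o_p(v_j^2)$. Both vectors have $\ell^2$ norm $o_p(v_j)$. A conditional second moment bound gives
\[
t_nT_\hP r_\hP[\epsilon](x_j)=t_n\sum_i\omega_{ij}\epsilon^i+o_p(1).
\]
The summands on the right are i.i.d.\ and centered. As $x_j$ is a Lebesgue point, the covariance operator of the sum converges in trace norm to that of $G_j$, which gives tightness. The cross-covariances for $j\ne k$ are $O(t_n^2/n)=o(1)$. Finally, $\sum_i\E\|t_n\omega_{ij}\epsilon^i\|^\alpha=O(v_j^{\alpha-2})\to0$. Lyapunov's theorem identifies the finite-dimensional limits. \qed

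\subsection{Proof of Theorem \ref{opt}}

\emph{Upper bounds.} The proof of Theorem \ref{holder} uses the law of the data only through the constants in its conditions. It therefore applies along any sequence of laws in $\mathcal Q_n$. For $k\in J$ we have $nh_k^{L_k}\ge n^{2s_k/(2s_k+L_k)}$. With the assumptions in (ii) and (iii), this gives (A3), and (M) for the uniform loss. For $\mathcal P_n$, we have $a_k\le R_n^{1+1/s_k}$, so $\rho\le dR_n/C_0$. For $\mathcal P_n^X$, we have $a_k\le R_n^{1/s_k}$, so $\rho\le d/C_0$. In both cases (A4) holds for large $C_0$, and $A_n=O(R_n)$. Also $h_k^{s_k}=O(R_n)$, and $(n'h_j^{L_j})^{-1/2}\le R_n$ for $j\in J$. Theorem \ref{holder} now gives (ii) and (iii).

\emph{Lower bounds.} Fix $j\in J$ and a unit vector $e\in\mbH$. It suffices to obtain each term of $R_n$ separately. Take $\xi$ uniform on the unit cube, exact proxies, $f_k=0$ for $k\ne j$, and Gaussian errors of small variance in the direction $e$. The term $(n')^{-s_j/(2s_j+L_j)}$ is then the classical lower bound for one H\"older function (Stone, 1980, 1982; Tsybakov, 2009, Chapter 2). Its proof uses sums of disjoint bumps, which we take inside $D_j$ and with integral zero.

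For each remaining term we construct two members of the class that have the same law of the observations. If their maps $f_j$ are $2\delta$ apart, every estimator errs by at least $\delta$ with probability at least $1/2$ under one of them. Variables whose proxies are not specified are observed exactly.

Fix a smooth $\varphi:\mbR^{L_j}\to[0,1]$ that equals $1$ on a ball about $x_j$ and is supported in a subset of $D_j$ of volume at most $\Leb(D_j)/8$. For every design in the class, $\int\varphi p_j\le1/2$. Hence $\varphi-\int\varphi p_j$ has size at least $c$ in each of the three losses. Let $U$ be uniform on the unit cube and let $\eta$ be an independent random sign.

(a) \emph{The term $b$.} Let $\xi=U$ and $\tilde Y=\eta e$. Take $Y=\eta e$ in one model and $Y=(b\varphi(\xi_j)+\eta)e$ in the other. Both belong to $\mathcal P_n^X$, and their maps $f_j$ are at least $cb$ apart.

(b) \emph{The term $a_k$.} Let $\Psi$ be the map that adds $a_k\varphi(u_j)$ to the coordinate $u_{k1}$ of $u$. It is a diffeomorphism with Jacobian $1+O(a_k)$. Let $\tilde\xi=U$ and $Y=(cU_{k1}+\eta)e$. Take $\xi=U$ in one model and $\xi=\Psi^{-1}(U)$ in the other. The regression maps are $cu_{k1}e$ and $c(u_{k1}+a_k\varphi(u_j))e$, and both models belong to $\mathcal P_n^X$. If $k\ne j$, the maps $f_j$ differ by $ca_k(\varphi-\int\varphi p_j)e$. If $k=j$, then $\Psi(D)=D$, so the centering constants agree and the maps differ by $ca_j\varphi e$.

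(c) \emph{The terms $a_k^{s_k}$ and $a_k^{s_k/(s_k+1)}$.} Assume $a_k>0$. Write $t=u_{k1}$, let $N$ be a large integer, and put $\omega=2\pi N$ and $\delta=cN^{-s_k}$. On the unit cube, define
\begin{align*}
p&=1,&F&=\delta\cos(\omega(t-x_{j1}))&&\text{if }k=j,\\
p&=1+\tfrac12\varphi(u_j)\cos\omega t,&F&=\delta\{\varphi(u_j)-4\cos\omega t\}&&\text{if }k\ne j.
\end{align*}
In the second case, $pF=\delta\{(\varphi^2/2-4)\cos\omega t-\varphi\cos2\omega t\}$. So in both cases $|pF|\le8\delta$ and
\begin{align}\label{cells}
\int_{l/N}^{(l+1)/N}pF\,dt=0,\qquad0\le l<N.
\end{align}
Let $Y=\eta e/2$, where $(\xi,\eta)$ now has density $p/2$ in the first model and $p(1+\eta F)/2$ in the second, with $\eta\in\{-1,1\}$. The regression maps are $0$ and $Fe/2$. They are additive and satisfy (H) for small $c$, and $\|\epsilon\|\le1$. The two maps $f_j$ are at least $c\delta$ apart in each loss. For $k=j$, this uses the Riemann--Lebesgue lemma, by which the centering constant is $o(\delta)$ and $\int_{D_j}F^2\sim\delta^2\Leb(D_j)/2$.

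For $\mathcal P_n^X$, take $N=\lceil1/a_k\rceil$ and, in both models, round $\xi_{k1}$ down to a multiple of $1/N$. The proxies are functions of the true predictors, so (X) holds. By (\ref{cells}), the two laws of the observations agree. This gives the term $a_k^{s_k}$, and together with (b) it gives $a_k^{s_k\wedge1}$.

For $\mathcal P_n$, take $N=\lceil a_k^{-1/(s_k+1)}\rceil$. By (\ref{cells}), $\eta$ and the coordinates of $\xi$ other than $\xi_{k1}$ have the same joint law in the two models. Given these variables, let $F_0$ and $F_1$ be the two distribution functions of $\xi_{k1}$. Then $|F_1-F_0|\le8\delta/N$ by (\ref{cells}), and $F_0'\ge1/2$. Use exact proxies in the first model, and $\tilde\xi_{k1}=F_0^{-1}(F_1(\xi_{k1}))$ in the second. The two laws of the observations agree, and
\[
|\tilde\xi_{k1}-\xi_{k1}|\le16\delta/N=16cN^{-s_k-1}\le a_k
\]
for $c\le1/16$. Since $\delta\asymp a_k^{s_k/(s_k+1)}$, the proof is complete. \qed

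\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Chao, P. and Dobriban, E. (2023). Minimax statistical estimation under Wasserstein contamination. arXiv:2308.01853, revised version.
\item Han, K., M\"uller, H.-G. and Park, B. U. (2018). Smooth backfitting for additive modeling with small errors-in-variables, with an application to additive functional regression for multiple predictor functions. {\it Bernoulli}, \textbf{24}, 1233--1265.
\item Jeon, J. M., Lee, Y. K., Mammen, E. and Park, B. U. (2022). Locally polynomial Hilbertian additive regression. {\it Bernoulli}, \textbf{28}, 2034--2066.
\item Jeon, J. M. and Park, B. U. (2020). Additive regression with Hilbertian responses. {\it Annals of Statistics}, \textbf{48}, 2671--2697.
\item Jeon, J. M., Park, B. U. and Van Keilegom, I. (2021). Additive regression for non-Euclidean responses and predictors. {\it Annals of Statistics}, \textbf{49}, 2611--2641.
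\item Jeon, J. M. and Van Bever, G. (2022). Additive regression with general imperfect variables. arXiv:2212.05745.
\item Jeon, J. M. and Van Bever, G. (2025). Additive regression for Riemannian functional responses. {\it Journal of Multivariate Analysis}, \textbf{210}, 105466.
\item Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. {\it Annals of Statistics}, \textbf{27}, 1443--1490.
\item Mammen, E., Rothe, C. and Schienle, M. (2012). Nonparametric regression with nonparametrically generated covariates. {\it Annals of Statistics}, \textbf{40}, 1132--1170.
\item Park, B. U., Chen, C.-J., Tao, W. and M\"uller, H.-G. (2018). Singular additive models for function to function regression. {\it Statistica Sinica}, \textbf{28}, 2497--2520.
\item Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Annals of Probability}, \textbf{22}, 1679--1706.
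\item Stone, C. J. (1980). Optimal rates of convergence for nonparametric estimators. {\it Annals of Statistics}, \textbf{8}, 1348--1360.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. {\it Annals of Statistics}, \textbf{10}, 1040--1053.
\item Stone, C. J. (1985). Additive regression and other nonparametric models. {\it Annals of Statistics}, \textbf{13}, 689--705.
\item Tropp, J. A. (2015). An introduction to matrix concentration inequalities. {\it Foundations and Trends in Machine Learning}, \textbf{8}, 1--230.
\item Tsybakov, A. B. (2009). {\it Introduction to Nonparametric Estimation}. Springer, New York.
\item Wahl, M. (2014). A theory of nonparametric regression in the presence of complex nuisance components. arXiv:1403.1088.
\end{list}

\end{document}
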